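\documentclass[11pt]{article}

\usepackage{xspace,amsmath,amssymb,fullpage,amsthm}
\usepackage{algorithmicx,algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\VC}{\textsf{Vertex Cover}\xspace}
\newcommand{\CVD}{\textsf{Cluster Vertex Deletion}\xspace}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Dynamic Graphs for Vertex Cover and Cluster Vertex Deletion\\ with Constant Worst-Case Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iwata and Oka gave fully dynamic data structures for \VC and \CVD parameterized by the solution size $k$, with update times $O(k^2)$ and $O(k^8+k^2\log n)$.
The first bound was later improved to $O(k)$ in the worst case and $O(1)$ amortized.

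We show that both problems admit deterministic data structures with $O(1)$ \emph{worst-case} update time.
The constant depends on neither $k$ nor $n$, the parameter is not known in advance, and the graph may be arbitrary between queries.
A query extracts a kernel in $O(k^2)$ time for \VC and in $O(k^4)$ time for \CVD, and a minimum solution is then found by any static algorithm.
For \CVD, we maintain an auxiliary graph that has an edge inside every induced three-vertex path, and in which every solution of size $k$ covers all but $O(k^2)$ edges.
\end{abstract}

\section{Introduction}
\subsection{Background}
\subsubsection{Parameterized Algorithms}
A \emph{kernel} of an instance with parameter $k$ is an equivalent instance whose size is bounded in terms of $k$.
\VC has a kernel with $O(k^2)$ edges~\cite{BG}, and the exponent cannot be lowered unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$~\cite{DvM}.
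\CVD has a polynomial-time computable kernel with $O(k)$ vertices~\cite{BBTW}, and can be solved in $1.811^kn^{O(1)}$ time~\cite{Tsur}.

\subsubsection{Dynamic Graphs}
When a graph changes by edge insertions and deletions, we would like to obtain a kernel at any moment without reading the graph again.
Iwata and Oka~\cite{IO} achieved this for \VC and \CVD by recomputing an approximate solution after each update.
Alman, Mnich and Vassilevska Williams~\cite{AMV} reduced the update time for \VC to $O(k)$ in the worst case, or $O(1)$ amortized, for a bound $k$ fixed beforehand.
We know of no published improvement for \CVD; see the account of dynamic kernelization in~\cite{BHJK}.

Two related lines of work do not settle the latter problem.
There are dynamic kernels for \textsf{$3$-Hitting Set}~\cite{AMV,BHRT}, but one edge update can create or destroy $\Theta(n)$ induced paths.
Cao et al.~\cite{Cao} maintain an approximate correlation clustering, with constant success probability, in constant worst-case time.
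Their error is proportional to the number of edges to be edited, which is not bounded in terms of the number of vertices to be deleted.

\subsection{Our Contribution}
We obtain the optimal update time for both problems, deterministically and in the worst case.
Table~\ref{tab:results} compares the bounds.

\begin{table}[tb]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
Problem & Update Time & Query Time & Source\\
\hline
\VC & $O(k^2)$ & $f(k^2,k)$ & \cite{IO}\\
 & $O(k)$, or $O(1)$ amortized & $f(k^2,k)$ & \cite{AMV}\\
 & $O(1)$ & $f(k^2,k)$ & Theorem~\ref{thm:VC}\\
\hline
\CVD & $O(k^8+k^2\log n)$ & $f(k^5,k)$ & \cite{IO}\\
 & $O(1)$ & $f(k^4,k)$ & Theorem~\ref{thm:CVD}\\
\hline
\end{tabular}
\caption{Update times are worst-case unless stated otherwise. Here $f(N,k)$ is the running time of a static algorithm for the problem on a graph of size $O(N)$.}
\label{tab:results}
\end{table}

\subsubsection{Dynamic Graph for Vertex Cover}
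We assign each edge to the endpoint of roughly larger degree.
This takes constant time per update, and it lets a query list the kernel of Buss~\cite{BG} for any given bound.
Working with approximate degrees in order to avoid notifying all neighbors is a familiar device in dynamic matching, see for example~\cite{GSSU}.

\subsubsection{Dynamic Graph for Cluster Vertex Deletion}
This is our main result.
We do not maintain a solution.
We maintain a \emph{conflict graph}, whose edges are the pairs that disagree with the near-cliques currently known to the data structure.
A query applies the method for \VC to this graph.

The difficulty is to know the near-cliques in time.
A clique much larger than $k$ cannot be examined during a query, and it may have just emerged from an arbitrary graph.
We use two kinds of background processes.
Each known near-clique has a \emph{keeper}, which follows its slow changes and is paid for by the updates near it.
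A single \emph{searcher}, paid for by all updates, looks for new near-cliques.
We show that whenever the graph has a solution of size $k$, the searcher is only $O(k^2)$ updates behind.

The searcher works in phases whose length is proportional to the amount of unexplained data, as in~\cite{Cao}.
Near-cliques with few outgoing edges are familiar from sparse-dense decompositions~\cite{AW}.
To find them without randomness we adapt the majority vote of Boyer and Moore~\cite{BM}.
Our preliminary filtering of edges resembles the sparsifiers of Solomon~\cite{Sol}.

The hidden constants for \CVD are very large.
It also remains open whether a kernel of size $O(k^2)$ can be extracted in $O(k^2)$ time for this problem; we reach that size in $k^{O(1)}$ time.

\section{Notations}\label{sec:notation}
Graphs are simple and have the fixed vertex set $V=\{1,\dots,n\}$.
We write $N[v]$ for the closed neighborhood of $v$, $d(v)$ for its degree, and $X\sd Y$ for the symmetric difference.
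The graph $G-S$ is obtained by deleting the vertices in $S$.
An \emph{update} inserts or deletes one edge, and it is \emph{at} $v$ if $v$ is an endpoint.
The initial graph has no edges.

We denote by $k$ the size of a minimum solution, read as $1$ in time bounds if it is $0$.
We let $f(N,k)\ge N$ bound the time of a static algorithm that finds a minimum solution in a graph of size $O(N)$ whose optimum is at most $k$.
We assume that $f(N,k)/N$ is nondecreasing in $N$.

The model is the word RAM with $\Theta(\log n)$-bit words.
We use tables indexed by pairs, such as the adjacency matrix, so the space is $O(n^2)$.
With lazy initialization~\cite[Exercise~2.12]{AHU}, the preprocessing takes $O(n)$ time.

Unless we call it a list, a dynamic set of size $p$ is stored in positions $1,\dots,p$ of an array.
A new element is appended, and the hole left by a deletion is filled with the last element.
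To \emph{scan} the set is to visit the positions $p,p-1,\dots,1$, skipping those that have become vacant.
Elements only move downward.
Hence, even if the set changes during a scan, the scan takes $O(p)$ steps and meets every element that is present throughout.

The \emph{level} of an edge $e$ at its endpoint $y$ is $j=\lfloor\log_2(d(y)+p)\rfloor$, where $p$ is the position of $e$ in the adjacency array of $y$.
As $1\le p\le d(y)$, we have
\begin{equation}\label{eq:level}
d(y)/2<2^j\le 2d(y).
\end{equation}
An update at $y$ changes $O(1)$ levels at $y$: those of the updated edge, of the edge moved in the array, and of the at most one edge for which $d(y)+p$ crosses a power of two.
So levels can be maintained in $O(1)$ time per update.

\section{Dynamic Graph for Vertex Cover}\label{sec:VC}
A vertex cover is a set of vertices meeting every edge.

\begin{theorem}\label{thm:VC}
There is a deterministic data structure for a graph $G$ with the following operations.
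\begin{enumerate}
\item Insert or delete an edge, in $O(1)$ worst-case time.
\item Given $\kappa\ge1$, in $O(\kappa^2)$ time either report correctly that $G$ has no vertex cover of size at most $\kappa$, or return a set $F$ contained in every such cover and all edges of $G-F$, at most $4\kappa^2$ in number.
\item Return a minimum vertex cover, in $O(f(k^2,k))$ time.
\end{enumerate}
\end{theorem}

We prove a slightly more general statement, which we use again in Section~\ref{sec:CVD}.

\begin{lemma}\label{lem:owner}
A graph $D$ can be maintained in $O(1)$ worst-case time per update so that the following query takes $O(q+\kappa t)$ time.
Given $\kappa,t\ge1$ and $q\ge0$, it either gives up, or returns a set $F$ of at most $\kappa$ vertices and all edges of $D-F$, at most $q+4\kappa t$ in number.

Suppose that $|S|\le\kappa$, that all vertices outside $S$ have degree at most $t$, and that $D-S$ has at most $q$ edges.
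Then the query does not give up, and $F\subseteq S$.
\end{lemma}

Let each edge be \emph{owned} by the endpoint at which its level is larger, with ties broken by vertex number.
We keep, for each vertex, the list of edges it owns, and we keep the list of vertices that own some edge.
The query is Algorithm~\ref{alg:VC}.

\begin{algorithm}[tb]
\caption{list the edges not covered by vertices of high degree}
\label{alg:VC}
\begin{algorithmic}[1]
\State $F:=\emptyset$; give up as soon as $|F|>\kappa$ or more than $q+4\kappa t$ edges have been inspected
\ForAll{vertices $x$ that own an edge}
  \If{$d(x)>t$} add $x$ to $F$
  \Else
    \ForAll{edges $xy$ owned by $x$}
      \State add $y$ to $F$ if $d(y)>t$, and list $xy$ otherwise
    \EndFor
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:owner}]
An update changes $O(1)$ levels, hence $O(1)$ owners.
The query time is enforced by the first line.
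If the query finishes, every edge with an endpoint of degree more than $t$ meets $F$, and every other edge is listed and avoids $F$.

Given $S$ as in the statement, we have $F\subseteq S$.
If $x$ owns $xy$, then $d(y)<4d(x)$ by~\eqref{eq:level}.
Thus both ends of an inspected edge have degree less than $4t$.
At most $4\kappa t$ such edges meet $S$, and at most $q$ avoid it.
\end{proof}

For operation~2, take $D=G$, $t=\kappa$ and $q=0$.
Every vertex cover $S$ with $|S|\le\kappa$ satisfies the hypothesis of the lemma.
For operation~3, try $\kappa=1,2,4,\dots$.
Whenever a set $F$ is returned, compute a minimum vertex cover $Y$ of the listed edges, and stop if $|F|+|Y|\le\kappa$.
We stop at the first $\kappa\ge k$, and then $F\cup Y$ is a minimum vertex cover.
The running times sum to $O(f(k^2,k))$.
This proves Theorem~\ref{thm:VC}.

\section{Dynamic Graph for Cluster Vertex Deletion}\label{sec:CVD}
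\subsection{Problem Definition and Time Complexity}
In this and the following sections, a \emph{solution} of $G$ is a set $S$ such that every component of $G-S$ is a clique.
Equivalently, $S$ meets every induced path $P_3$ on three vertices.
The components of $G-S$ are its \emph{clusters}.

\begin{theorem}\label{thm:CVD}
There is a deterministic data structure for a graph $G$ with the following operations.
\begin{enumerate}
\item Insert or delete an edge, in $O(1)$ worst-case time.
\item Given $\kappa\ge1$, in $O(\kappa^4)$ time either report correctly that $G$ has no solution of size at most $\kappa$, or return a set $F$ and an induced subgraph $G'$ of $G-F$ of size $O(\kappa^4)$.
Every solution of $G$ of size at most $\kappa$ contains $F$, and if $Y$ is a solution of $G'$ with $|Y|\le\kappa$, then $F\cup Y$ is a solution of $G$.
\item Return a minimum solution, in $O(f(k^4,k))$ time.
\end{enumerate}
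\end{theorem}

The instances $(G,\kappa)$ and $(G',\kappa-|F|)$ are equivalent.
Applying the kernelization of~\cite{BBTW} to the latter gives an equivalent instance with $O(\kappa)$ vertices in $\kappa^{O(1)}$ time.
With the algorithm of~\cite{Tsur}, operation~3 takes $1.811^kk^{O(1)}$ time.

The theorem rests on the following lemma.

\begin{lemma}\label{lem:main}
There are an absolute constant $c$ and a deterministic algorithm that explicitly maintains a graph $D$ on $V$, in $O(1)$ worst-case time per update of $G$, such that the following hold after every update.
\begin{itemize}
\item[(i)] Every induced $P_3$ of $G$ contains two vertices that are adjacent in $D$.
\item[(ii)] For every $\kappa\ge1$ and every solution $S$ of $G$ with $|S|\le\kappa$, the graph $D-S$ has at most $c\kappa^2$ edges, and every vertex outside $S$ has degree at most $c\kappa$ in $D$.
\end{itemize}
\end{lemma}

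We call $D$ the \emph{conflict graph}.
The construction uses the constants
\[
r=10^{-2},\qquad \beta=10^{-4},\qquad \rho=10^{-5},\qquad \delta=\rho^2/10,\qquad s_0=10/\rho .
\]

\subsection{Data Structure}
Table~\ref{tab:data} lists the main objects.

\begin{table}[tb]
\centering
\begin{tabular}{|c|l|}
\hline
$H$ & the subgraph of $G$ that passes the filter\\
\hline
$R_w$ for $w\in B$ & a copy of $N_H[w]$ in the sketch of $B$\\
\hline
$\est_B(v)$ & an estimate of $|N_H[v]\sd B|$\\
\hline
$W_B$ & the vertices with a small estimate\\
\hline
$U$ & the edges of $H$ left to the searcher\\
\hline
$D$ & the conflict graph\\
\hline
\end{tabular}
\caption{Objects of the data structure.}
\label{tab:data}
\end{table}

\subsubsection{The Filter}
A vertex of a solution may be adjacent to arbitrarily many small clusters.
We first remove most such edges.
The \emph{bucket} $(x,j)$ consists of the edges $xy$ of $G$ whose level at $y$ is $j$.
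The vertex $x$ \emph{accepts} $2^{j+2}$ edges of this bucket, or all of them if there are fewer.
Let $H$ consist of the edges accepted by both endpoints.
We keep the accepted and the remaining edges of each bucket in two lists.
Then an update of $G$ causes $O(1)$ updates of $H$, which we process one after another.

\begin{lemma}\label{lem:filter}
Let $S$ be a solution of $G$ with $|S|\le\kappa$.
At most $\kappa^2$ edges of $G-S$ are missing from $H$, and they lie in clusters of size at most $\kappa$.
For every $t$, at most $16\kappa(t+\kappa)$ edges of $H$ join $S$ to clusters of size at most $t$.
\end{lemma}
\begin{proof}
Suppose that $x$ does not accept an edge $xy$ inside a cluster $C$, and let $(x,j)$ be its bucket.
By~\eqref{eq:level}, $|C|-1\le d_G(y)<2^{j+1}$.
The bucket has more than $2^{j+2}$ edges, so more than $2^{j+1}$ of them lead to $S$.
Hence $|C|\le 2^{j+1}<\kappa$.
Moreover, the bucket has no more unaccepted edges than edges to $S$, and the latter end in vertices of degree less than $2^{j+1}<\kappa$.
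There are at most $\kappa^2$ edges at such vertices of $S$, which proves the first claim.

A vertex in a cluster of size at most $t$ has degree less than $t+\kappa$, so its levels satisfy $2^j\le2(t+\kappa)$.
Each $x\in S$ accepts at most $16(t+\kappa)$ edges from the corresponding buckets.
\end{proof}

From now on, neighborhoods, degrees and updates refer to $H$ unless another graph is named.
For a set $A$ we put $\dist(v,A)=|N[v]\sd A|$.

\subsubsection{Sketches}
A \emph{sketch} of a set $B$ of size $s\ge s_0$ stores a \emph{row} $R_w\subseteq V$ for each $w\in B$, and the numbers $\cnt_B(v)=|\{w\in B\mid v\in R_w\}|$.
Rows are initially empty.
They are filled, and later cleared, one entry per step.
The sketch is \emph{complete} when the filling has ended and the clearing has not begun.

Some vertices of $B$ are \emph{enrolled} in $B$, by a rule given in Section~\ref{sec:update}.
To fill the row of an enrolled vertex $w$, we insert $w$ and scan its adjacency array.
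From the start of its filling to the start of its clearing, the row follows all updates at $w$.
Thus, once filled, it equals $N[w]$, and we call it \emph{exact}.
If $w$ ceases to be enrolled, its row stops following updates and is no longer called exact.
Lemma~\ref{lem:inv} will establish the following invariants.
\begin{itemize}
\item[(I1)] Each row has at most $3s$ entries.
At most $\rho s$ rows are neither exact nor empty, and in a complete sketch at most $\rho s$ rows are not exact.
\item[(I2)] Each vertex is enrolled in at most three sets.
\end{itemize}
Define
\[
\est_B(v)=|N[v]|+s-2\,\cnt_B(v),\qquad W_B=\{v\mid \est_B(v)\le 5rs\}.
\]

\begin{lemma}\label{lem:est}
If $x$ rows of the sketch of $B$ are not exact, then for all $u,v$,
\begin{gather}
\max\{\dist(v,B),x\}-2\rho s\ \le\ \est_B(v)\ \le\ \dist(v,B)+2x,\label{eq:est}\\
\est_B(u)\ \le\ \est_B(v)+|N[u]\sd N[v]|+2\rho s.\label{eq:tri}
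\end{gather}
Each $v\in W_B$ has $\dist(v,B)\le6rs$ and lies in at least $0.94s$ rows. Also $|W_B|<4s$.
\end{lemma}
\begin{proof}
Let $B^\circ$ be the set of vertices with exact rows.
If only these rows were counted, the estimate would be $\dist(v,B^\circ)+x$.
By (I1), the other rows lower it by an amount between $0$ and $2\rho s$.
This gives both inequalities, since $|\dist(v,B^\circ)-\dist(v,B)|\le x$.
For $v\in W_B$ we get $\dist(v,B^\circ)+x\le6rs$, so $|N[v]\cap B^\circ|\ge s-6rs$.
Finally, the rows have at most $3s^2$ entries in total.
\end{proof}

\subsubsection{The Conflict Graph}
A sketch should vouch for all edges at a vertex $v$ when $\est_B(v)$ is small, and for none when it is large.
To have constant update time we make the transition gradual.
The sketch of $B$ \emph{marks} an edge $e$ at its endpoint $v$ if the position of $e$ in the adjacency array of $v$ is at most $(4/r)(rs-\est_B(v))$.
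Thus all edges at $v$ are marked if $\est_B(v)\le rs/2$, and none is marked if $\est_B(v)\ge rs$.

Non-edges are handled similarly.
Each vertex of $W_B$ holds its own \emph{slot} in $\{1,\dots,4s\}$, and keeps it as long as it stays in $W_B$.
A vertex $v\in W_B$ \emph{reaches} the slots numbered at most $(4/r)(5rs-\est_B(v))$.
The sketch \emph{watches} a pair of vertices of $W_B$ if each reaches the slot of the other.
In particular, it watches every pair whose two estimates are at most $4rs$.

An edge $uv$ of $H$ is a \emph{twin edge} if $N[u]=N[v]$ and $|N[u]|\le2s_0$.
It is \emph{explained} if it is a twin edge, or if one sketch marks it at both ends.
The edges of $D$ are
\begin{itemize}
\item[(D1)] the edges of $G$ that are not in $H$,
\item[(D2)] the edges of $H$ that are not explained, and
\item[(D3)] the non-edges of $H$ that are watched by some sketch.
\end{itemize}
We also maintain the set $U$ of edges of $H$ that are not twin edges and have no mark at either end.

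\begin{lemma}\label{lem:const}
Each vertex lies in $O(1)$ sets $W_B$.
After an update, or after one entry of a row changes, all the objects above can be brought up to date in $O(1)$ time.
\end{lemma}
\begin{proof}
We compute estimates on demand from degrees and counts.
Whenever $\cnt_B(v)\ge s/2$, we register $B$ at $v$, in a list indexed by $\lfloor\log_2s\rfloor$.
If $v\in W_B$, then $B$ is registered at $v$ and $|N[v]|/2\le s\le2|N[v]|$.
A registered sketch with $s\ge|N[v]|/8$ has at least $s/2-\rho s\ge|N[v]|/20$ enrolled vertices in $N[v]$.
By (I2) there are at most $60$ such sketches.
So all $B$ with $v\in W_B$ are found in $O(1)$ lists of constant length.

By (I2), an update changes $O(1)$ row entries.
It changes only the estimates of its two endpoints, each by $O(1)$, and it changes $O(1)$ positions in adjacency arrays.
A change of $\est_B(v)$ by $O(1)$ affects $O(1/r)$ marks and $O(1/r)$ watched pairs.
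This includes the case where $v$ enters or leaves $W_B$, because at that moment it reaches only $O(1/r)$ slots.
Twin edges need to be rechecked only at an endpoint of constant degree.
For each pair we store its marks and the number of sketches watching it, which determine its membership in $D$ and $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}(i)]
Suppose that an induced path $uvw$ of $G$ contains no edge of $D$.
Then it is an induced path of $H$, and both of its edges are explained.
Neither is a twin edge.
So $uv$ is marked at both ends by a sketch $A$, and $vw$ by a sketch $B$.
By symmetry assume $|A|\le|B|=s$.
By~\eqref{eq:est}, $\dist(u,A)$ and $\dist(v,A)$ are at most $(r+2\rho)s$.
By~\eqref{eq:tri}, $\est_B(u)\le rs+2(r+2\rho)s+2\rho s\le4rs$.
As $\est_B(w)\le rs$, the non-edge $uw$ is watched and belongs to $D$, a contradiction.
\end{proof}

\subsection{Algorithm}
\subsubsection{Update}\label{sec:update}
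On an update, we first apply Lemma~\ref{lem:const}.
We then run $O(1)$ background processes for $O(1)$ steps each.
These processes create and erase sketches.
They never change $H$, so they do not trigger one another.

\paragraph{Building and erasing.}
Algorithm~\ref{alg:build} builds a sketch from a reference set $A$ with $|A|\ge s_0$.
The way of selecting vertices is specified by the caller.
An enrolled vertex \emph{expires}, that is, ceases to be enrolled, at the $\lfloor r|A|\rfloor$-th update at it after its selection.
Consequently,
\begin{equation}\label{eq:enrol}
\dist(v,A)\le3r|A|\quad\text{as long as $v$ is enrolled in a set built from $A$.}
\end{equation}
The test in the last line is a single step, since we can keep a counter of the vertices in question.

\begin{algorithm}[tb]
\caption{\textsc{Build}$(A)$}
\label{alg:build}
\begin{algorithmic}[1]
\State select a set $B$ one vertex at a time, enrolling each vertex in $B$ at once; a vertex $v$ must satisfy $\dist(v,A)\le2r|A|$ when it is selected
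\State fail unless $\max\{s_0,|A|/2\}\le|B|\le2|A|$ \label{lne:size}
\State create the sketch of $B$, and fill the rows of the enrolled vertices one after another
\State succeed if at least $(1-\beta)|B|$ vertices $v\in B$ have $\est_B(v)\le\beta|B|$; otherwise fail
\end{algorithmic}
\end{algorithm}

To \emph{erase} $B$, we clear its rows one after another and then set a flag that ends all its enrollments simultaneously.
A vertex discards such an obsolete enrollment the next time it is accessed.
An update \emph{touches} $B$ if, just before it, one of its endpoints is enrolled in $B$ or lies in $W_B$.
Each update touches $O(1)$ sets.

\paragraph{Keepers.}
A keeper holds a set with a sketch, called its \emph{core}, and repeats the round shown in Algorithm~\ref{alg:keeper}.
It holds at most two sets at any time.
The core of a keeper that has not failed is complete.
A failed keeper retains its core until that core has been erased.

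\begin{algorithm}[tb]
\caption{one round of a keeper with core $A$}
\label{alg:keeper}
\begin{algorithmic}[1]
\State run \textsc{Build}$(A)$, going through the slots of $A$ and selecting the vertices with $\est_A(v)\le r|A|$; let $B$ be the selected set
\If{it succeeds} make $B$ the core, and erase $A$
\Else{} declare the keeper \emph{failed}, erase $B$, then erase $A$, and terminate
\EndIf
\end{algorithmic}
\end{algorithm}

The selection is legal by~\eqref{eq:est}, and a round has $O(|A|^2)$ steps.
A keeper executes $c_1$ steps for every update that touches one of its sets.
We choose the constant $c_1$ so that a round spans at most $\delta|A|^2$ such updates.

\paragraph{The searcher.}
New keepers are created by one further process.
It uses the following static algorithm, which is given in Section~\ref{sec:seeds}.

\begin{lemma}\label{lem:seeds}
There are a constant $\eps_0>0$ and a deterministic algorithm with the following property.
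Given the $M$ edges of a graph $J$ on $V$, it outputs in $O(M+1)$ time a list of sets $K$, called \emph{seeds}, with $\sum_K|K|^2=O(M)$.
For every set $C$ with $|C|\ge2$ and $\sum_{v\in C}|N_J[v]\sd C|\le\eps_0|C|^2$, some seed satisfies $|K\sd C|\le\rho|C|$.
\end{lemma}

The searcher repeats the phase shown in Algorithm~\ref{alg:search}.
To find $\dist(w,K)$, it copies $N[w]$ in the same way as a row.
This takes $O(|K|)$ steps and gives the exact value at the moment the copy is finished.

\begin{algorithm}[tb]
\caption{one phase of the searcher}
\label{alg:search}
\begin{algorithmic}[1]
\State scan $U$, and let $J$ be the graph of the edges met
\ForAll{seeds $K$ of $J$ with $|K|\ge s_0$}
  \State run \textsc{Build}$(K)$, examining each $w\in K$ with $d(w)\le2|K|$ and selecting it if $\dist(w,K)\le2r|K|$; let $B$ be the selected set
  \If{it succeeds and $K$ was not abandoned} create a keeper with core $B$
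  \Else{} erase $B$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

A \emph{clash} occurs when a vertex becomes enrolled both in the searcher's set $B$ and in a set of a keeper.
If it is the first clash for the seed $K$ and the keeper has failed, the searcher executes all remaining steps of that keeper and then continues.
After any other clash it \emph{abandons} $K$.
The core of the keeper in a clash has size $O(|K|)$, by~\eqref{eq:enrol} and Lemma~\ref{lem:inv}(b) below.
So the treatment of $K$ has $O(|K|^2)$ steps, and a phase that starts with $|U|=M$ has $O(M+1)$ steps.

The searcher executes $c_2$ steps for every update.
When a phase ends, the next one starts with the next update.
We choose the constant $c_2$ so that the treatment of a seed $K$ spans at most $\delta|K|^2$ updates, and a phase that starts with $|U|=M$ is followed by the next phase after at most $\gamma M+1$ updates.
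The constant $\gamma>0$ is fixed in Section~\ref{sec:count}.

The total time per update is $O(1)$.
It remains to prove the invariants and Lemma~\ref{lem:main}(ii), which we do in Section~\ref{sec:analysis}.

\subsubsection{Query}
We derive Theorem~\ref{thm:CVD} from Lemma~\ref{lem:main}.
The graph $D$ changes by $O(1)$ edges per update, and we maintain it as in Lemma~\ref{lem:owner}.
Given $\kappa$, we run the query of that lemma with $t=c\kappa$ and $q=c\kappa^2$.
If it gives up, $G$ has no solution of size at most $\kappa$.
Otherwise we obtain a set $F$ contained in every such solution, and the $O(\kappa^2)$ edges of $D-F$.

Let $Z$ be the set of endpoints of these edges, and let $Q=V\setminus(F\cup Z)$.
By Lemma~\ref{lem:main}(i), an induced $P_3$ of $G-F$ has at most one vertex in $Q$.
Hence adjacent vertices of $Q$ have the same closed neighborhood in $G-F$, and each vertex of $Z$ is adjacent to at most one component of $G[Q]$.

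From each component of $G[Q]$ adjacent to $Z$, we take $\kappa+1$ representatives, or the whole component if it is smaller.
To find them, we read the $G$-neighbors of each $x\in Z$ until $\kappa+1$ vertices of $Q$ have appeared, which takes $O(\kappa^2)$ steps.
Whether this component was already treated is decided by $O(\kappa^2)$ adjacency tests.
Let $G'$ be induced by $Z$ and the representatives.
It has size $O(\kappa^4)$ and is constructed in $O(\kappa^4)$ time.

Let $Y$ be a solution of $G'$ with $|Y|\le\kappa$, and suppose that $G-(F\cup Y)$ has an induced $P_3$.
Exactly one of its vertices is outside $G'$, and this vertex lies in a component of $G[Q]$ that has $\kappa+1$ representatives.
Replacing it by a representative outside $Y$ gives an induced $P_3$ of $G'-Y$, a contradiction.
This proves the claim about operation~2.
Operation~3 follows by doubling $\kappa$, exactly as in Section~\ref{sec:VC}.

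\section{Analysis of the Conflict Graph}\label{sec:analysis}
\subsection{Invariants}
A set $A$ is \emph{tight} if at least $(1-2\beta)|A|$ of its vertices satisfy $\dist(v,A)\le2\beta|A|$.
Two sets are \emph{near} each other if $|A\sd B|\le4\beta\max\{|A|,|B|\}$.

\begin{lemma}\label{lem:near}
If $A$ and $B$ are tight and $|A\sd B|\le\max\{|A|,|B|\}/2$, then they are near.
In particular, being near is an equivalence relation on the sets that are tight at a given time.
\end{lemma}
\begin{proof}
Let $s=\max\{|A|,|B|\}$.
We have $|A\cap B|\ge s/2>4\beta s$, so some common vertex $v$ has $\dist(v,A)\le2\beta s$ and $\dist(v,B)\le2\beta s$.
\end{proof}

\begin{lemma}\label{lem:inv}
At all times, (I1), (I2) and the following statements hold.
\begin{itemize}
\item[(a)] Every core is tight, and a new core of a keeper is near the one it replaces.
\item[(b)] If $v$ is enrolled in a set of a keeper with core $Z$, then $\dist(v,Z)\le|Z|/10$.
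\item[(c)] The cores of two distinct keepers are not near.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on time, so the step counts of Section~\ref{sec:update} are valid up to the present.
Let a set $B$ of size $s$ be built from $A$ and get past line~\ref{lne:size} of Algorithm~\ref{alg:build}.
It exists during the round or seed treatment that builds it, and during at most one more round.
So at most $\delta|A|^2+\delta s^2\le5\delta s^2$ updates touch it.
Hence at most $20\delta s/\beta\le\rho s/2$ of its vertices receive $\beta s/2$ or more updates while enrolled.
These include all vertices that expire.
At most one row is being filled or cleared at a time, and $1\le\rho s/2$.
By~\eqref{eq:enrol}, a row has at most $(1+3r)|A|\le3s$ entries.
This proves (I1).

Suppose that the construction succeeds.
At that moment, $(1-\beta)s$ vertices of $B$ have $\dist(v,B)\le(\beta+2\rho)s$ by~\eqref{eq:est}.
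All but $\rho s/2$ of them receive fewer than $\beta s/2$ further updates before $B$ is gone.
So $B$ is tight for the rest of its existence.
One of these vertices is enrolled, so~\eqref{eq:enrol} gives
\[
|A\sd B|\le3r|A|+2\beta s\le4r|A|.
\]
If $A$ is a core, Lemma~\ref{lem:near} now completes the proof of (a).

For (b), let $v$ be enrolled in $B$.
The core $Z$ is $A$, or $B$, or the set that has just replaced $B$.
In the first case~\eqref{eq:enrol} suffices.
In the others, $\dist(v,Z)\le7r|A|+4\beta\max\{|B|,|Z|\}\le|Z|/10$.

When a keeper is created, no vertex is enrolled both in its core and in another core, by the rule for clashes.
Two near cores would have such a vertex, because few vertices expire.
So (c) holds at creation, and replacing a core preserves it by (a) and Lemma~\ref{lem:near}.
By (b), (c) and Lemma~\ref{lem:near}, no vertex is enrolled with two keepers.
A keeper holds at most two sets and the searcher at most one, which gives (I2).
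\end{proof}

\subsection{Large Clusters Are Found and Kept}
Put $\eps=\min\{\rho\eps_0/3,\ \rho^2,\ (5s_0)^{-2}\}$.
A set $C$ is \emph{large} if $|C|>2s_0$.
A large set is \emph{clean} at a given time if $\sum_{v\in C}\dist(v,C)\le\eps|C|^2$.
Clean sets are tight.
The set $C$ is \emph{covered} if it is near the core of a keeper that has not failed.

\begin{lemma}\label{lem:pass}
Let $C$ be large, let $|A\sd C|\le r|C|$, and let \textsc{Build}$(A)$ select $B$ with $|B\setminus C|\le\rho|C|$.
Suppose that some $X\subseteq B\cap C$ has $|C\setminus X|\le2\rho|C|$, and that $\dist(v,C)\le2\rho|C|$ for all $v\in X$ throughout the construction.
Then the construction succeeds, and $B$ is near $C$.
\end{lemma}
\begin{proof}
We have $|B\sd C|\le3\rho|C|$, so $B$ is near $C$ and gets past line~\ref{lne:size}.
At the final test, every $v\in X$ has $\est_B(v)\le5\rho|C|+2\rho|B|\le\beta|B|$ by~\eqref{eq:est}.
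Moreover, $|X|\ge(1-\beta)|B|$.
\end{proof}

A keeper can be interrupted for an arbitrarily long time.
The next lemma shows that this does no harm, because its surroundings cannot change much without giving it steps.

\begin{lemma}\label{lem:robust}
Suppose that at time $t$, a clean set $C$ is near the core $A$ of a keeper, and at most $2r|A|$ rows of $A$ are not exact.
Then the keeper has not failed at or before time $t$.
\end{lemma}
\begin{proof}
Suppose that it has.
Let $I$ be the interval from the start of its last round to $t$.
At most $\delta|A|^2$ updates in $I$ touch $A$.
No row of $A$ becomes exact in $I$.
So by~\eqref{eq:est}, throughout $I$ every vertex with $\dist(v,A)\le r|A|$ lies in $W_A$.

Let $X$ consist of the vertices $v\in C$ that have $\dist(v,C)\le\rho|C|$ at time $t$ and are endpoints of fewer than $\rho|C|$ updates in $I$ that touch $A$.
Then
\[
|C\setminus X|\le\eps|C|/\rho+2\delta|A|^2/(\rho|C|)\le2\rho|C|.
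\]
Let $v\in X$.
Just before each of the last $\lceil\rho|C|\rceil$ updates at $v$ in $I$, we have $\dist(v,A)\le2\rho|C|+1+|A\sd C|\le r|A|$.
So these updates touch $A$.
By the choice of $X$, there are fewer than $\rho|C|$ updates at $v$ in $I$, and all of them touch $A$.
In particular, $\dist(v,C)\le2\rho|C|$ throughout $I$.
During the selection $A$ is complete, so $\est_A(v)\le2\rho|C|+|A\sd C|+2\rho|A|\le r|A|$.
Thus $v$ keeps its slot and is selected.

A selected vertex outside $C$ has at least $|C|/2$ neighbors in $X$ at the time of its selection.
Each of these edges is either present at time $t$ or deleted in $I$ by an update that touches $A$.
Hence at most $2(\eps|C|^2+\delta|A|^2)/|C|\le\rho|C|$ vertices outside $C$ are selected.
By Lemma~\ref{lem:pass} the construction succeeds, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $C$ be clean throughout a time interval.
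\begin{itemize}
\item[(a)] Once $C$ is covered, it stays covered until the end of the interval.
\item[(b)] Let $\dist(v,C)\le\rho|C|$ at some time in the interval.
If $C$ is covered, then the covering core marks all edges at $v$.
If $C$ is not covered, then no sketch of a keeper marks an edge at $v$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A replacement of the core preserves nearness to $C$, by Lemmas~\ref{lem:near} and~\ref{lem:inv}(a).
At the moment of a failure the core is complete, so Lemma~\ref{lem:robust} excludes a failure.

(b) A covering core $Z$ is complete, so $\est_Z(v)\le\rho|C|+|Z\sd C|+2\rho|Z|\le r|Z|/2$.
Conversely, suppose that a sketch $B$ of a keeper marks an edge at $v$.
By~\eqref{eq:est}, at most $2r|B|$ of its rows are not exact, and $|B\sd C|\le3r|B|$.
As $C$ is tight, some $w$ enrolled in $B$ has $\dist(w,C)\le2\beta|C|$.
By Lemmas~\ref{lem:inv}(b) and~\ref{lem:near}, the core $Z$ of this keeper is near $C$.
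If the keeper has failed, then either $Z=B$, or $Z$ is still complete because it is erased last.
Both cases contradict Lemma~\ref{lem:robust}.
So $C$ is covered.
\end{proof}

For a time interval, a set $C$ and a vertex $v\in C$, let $e(v)$ be the number of vertices that belong to $N[v]\sd C$ at some time in the interval.
We call $C$ \emph{good} in the interval if $\sum_{v\in C}e(v)\le\eps|C|^2$.
A vertex $v$ of a good set is \emph{regular} if $e(v)\le\rho|C|$.
By the choice of $\eps$, a good set of size at most $4s_0$ has $e(v)=0$ for all its vertices.
It follows that if a good set is not large, all edges at its vertices are twin edges.
If it is large, there is no twin edge at a regular vertex.

\begin{lemma}\label{lem:create}
Let a large set $C$ be good in an interval that contains a phase of the searcher.
Then $C$ is covered from the end of that phase to the end of the interval.
\end{lemma}
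\begin{proof}
The set $C$ is clean throughout the interval.
By Lemma~\ref{lem:cover}(a), it suffices to refute the assumption that $C$ is covered at no time during the phase.

While $U$ is scanned, the searcher holds no sketch.
By Lemma~\ref{lem:cover}(b), there is then no mark at a regular vertex of $C$.
So two regular vertices that are adjacent throughout the interval are adjacent in $J$.
At most $\eps|C|/\rho$ vertices of $C$ are not regular.
Therefore
\[
\sum_{v\in C}|N_J[v]\sd C|\le\eps|C|^2+2\eps|C|^2/\rho\le\eps_0|C|^2,
\]
and some seed $K$ has $|K\sd C|\le\rho|C|$.

Consider the treatment of $K$.
By~\eqref{eq:enrol} and Lemmas~\ref{lem:inv}(b) and~\ref{lem:near}, a clash involves a keeper whose core is near $C$.
This keeper has failed, since $C$ is not covered.
By Lemma~\ref{lem:inv}(c), it is the only keeper with a core near $C$.
No other keeper acquires such a core later in the treatment, by Lemma~\ref{lem:inv}(a) and because no keeper is created in the meantime.
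The searcher removes the failed keeper at the first clash, so there is no second clash and $K$ is not abandoned.

Only vertices of $K$ are selected, and all regular vertices of $K\cap C$ are selected.
Taking the latter as $X$ in Lemma~\ref{lem:pass}, we see that the searcher creates a keeper that covers $C$.
This is a contradiction.
\end{proof}

\subsection{Counting the Conflicts}\label{sec:count}
We now prove Lemma~\ref{lem:main}(ii).
Fix a time $\tau$ at which an update of $G$ has been fully processed, and a solution $S$ of $G$ at that time with $|S|\le\kappa$.
In this section, the clusters are always those of $G-S$ at time $\tau$, and $C(v)$ is the cluster of $v\notin S$.
Let $e_0(v)$ be the value of $\dist(v,C(v))$ at time $\tau$.
By Lemma~\ref{lem:filter},
\begin{equation}\label{eq:static}
e_0(v)\le\kappa\ \text{ if }|C(v)|>\kappa,\qquad\text{and}\qquad
\sum_{v:\,|C(v)|\le t}e_0(v)=O(\kappa(t+\kappa))\ \text{ for all }t.
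\end{equation}

Number the phases started so far $0,1,\dots,p$, where phase $0$ is a trivial phase on the initial graph.
If $p=0$ then $D$ has no edges, so let $p\ge1$.
Let $M_i$ be the size of $U$ at the start of phase $i$.
Let $T_i$ be the number of updates between that moment and $\tau$, and put $T_{p+1}=0$.
For $i<p$, consider the interval from the start of phase $i$ to $\tau$.
A vertex $v\notin S$ is \emph{$i$-exceptional} unless, in this interval, $C(v)$ is good and $v$ is regular.

\begin{lemma}\label{lem:volume}
For $i<p$, the sum of $|C(v)|+e(v)$ over the $i$-exceptional vertices is $O(\kappa^2+T_i)$.
Moreover, $M_{i+1}\le c_0(\kappa^2+T_i)$, for a constant $c_0$ that does not depend on $\gamma$.
\end{lemma}
\begin{proof}
An exceptional vertex of a good cluster $C$ has $|C|\le e(v)/\rho$.
A cluster that is not good has $|C|^2\le\sum_{v\in C}e(v)/\eps$.
So it suffices to bound the sum of $e(v)$ over the exceptional vertices.

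Let $u(v)$ count the updates at $v$ in the interval.
Then $e(v)\le e_0(v)+u(v)$ and $\sum_vu(v)\le2T_i$.
By~\eqref{eq:static}, the clusters of size at most $2\kappa/\eps$ contribute $O(\kappa^2+T_i)$.
In a bigger cluster $C$ we have $e_0(v)\le\eps|C|/2$.
If $C$ is good, each of its exceptional vertices has $e(v)\le2u(v)$.
If it is not, $\sum_{v\in C}e(v)\le2\sum_{v\in C}u(v)$.
So the bigger clusters contribute at most $4T_i$.

At the start of phase $i+1$, every large good cluster is covered, by Lemma~\ref{lem:create}.
By Lemma~\ref{lem:cover}(b), every edge at a regular vertex of a good cluster is then marked there or is a twin edge.
Hence each edge of $U$ lies inside $S$ or has an exceptional endpoint $v$, whose degree is at most $|C(v)|+e(v)$.
The constants in these bounds depend only on $\rho$ and $\eps$.
\end{proof}

We fix $\gamma=1/(10c_0)$.

\begin{lemma}\label{lem:lag}
We have $T_{p-1}\le6\kappa^2$.
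\end{lemma}
\begin{proof}
Let $L_i=T_i-T_{i+1}$, so that $L_i\le\gamma M_i+1$.
We show by induction that $L_i\le2\kappa^2+T_{i+1}$ for $0\le i\le p$.
This holds for $i=0$, since $M_0=0$.
If it holds for some $i<p$, then $T_i\le2\kappa^2+2T_{i+1}$, and Lemma~\ref{lem:volume} gives
\[
L_{i+1}\le\frac{\kappa^2+T_i}{10}+1\le\frac{3\kappa^2+2L_{i+1}+2T_{i+2}}{10}+1.
\]
Solving for $L_{i+1}$ gives $L_{i+1}\le2\kappa^2+T_{i+2}$.
In the end, $T_p=L_p\le2\kappa^2$ and $T_{p-1}\le2\kappa^2+2T_p\le6\kappa^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}(ii)]
We use the interval that starts with phase $p-1$.
We show that $D-S$ has $O(\kappa^2)$ edges, and that all their endpoints lie in clusters of size $O(\kappa)$.
For edges of type (D1), this is Lemma~\ref{lem:filter}.

An edge of type (D2) in $D-S$ lies inside a cluster $C$.
By Lemmas~\ref{lem:create} and~\ref{lem:cover}(b), one of its endpoints is exceptional.
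So there are $O(\kappa^2)$ such edges, by Lemmas~\ref{lem:volume} and~\ref{lem:lag}.
Suppose that $|C|$ exceeds a sufficiently large multiple of $\kappa$.
Then $\sum_{v\in C}e(v)\le\kappa|C|+12\kappa^2\le\eps|C|^2$, so $C$ is large, good, and hence covered.
Every $v\in C$ has $e_0(v)\le\kappa\le\rho|C|$.
By Lemma~\ref{lem:cover}(b), all edges inside $C$ are explained.

An edge of type (D3) inside a cluster is also of type (D1).
So let $u,w\notin S$ lie in different clusters and be watched by a sketch of size $s$.
By Lemma~\ref{lem:est}, they have at least $0.88s$ common neighbors, and these all belong to $S$.
Hence $s\le2\kappa$, $|N[u]|\le1.06s\le3\kappa$, and $|N[u]|=O(e_0(u))$.
Lemma~\ref{lem:filter} then gives $|C(u)|\le3\kappa$, and the same holds for $w$.
By Lemmas~\ref{lem:est} and~\ref{lem:const}, any vertex $u$ is in $O(|N[u]|)$ watched pairs.
So the number of these edges is $O(\kappa^2)$ by~\eqref{eq:static}.

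Finally, let $v\notin S$.
If $v$ is isolated in $D-S$, its degree in $D$ is at most $\kappa$.
Otherwise $|C(v)|=O(\kappa)$, so $v$ has $O(\kappa)$ edges in $G$ and is in $O(\kappa)$ watched pairs.
\end{proof}

\section{Finding Isolated Near-Cliques in Linear Time}\label{sec:seeds}
It remains to prove Lemma~\ref{lem:seeds}.
In this section, neighborhoods refer to $J$.
The neighborhood of a typical vertex of $C$ would be a suitable seed, but a deterministic rule may always pick an atypical vertex.
We therefore average the neighborhoods of many vertices.

\subsection{Algorithm}
Put $\theta=\rho/2$.
We make a separate pass for each power of two $\sigma$.
Its \emph{voters} are the non-isolated vertices $v$ with $\sigma\le|N[v]|<4\sigma$, and they are put into \emph{groups}.
Every vertex has a \emph{pile} of tokens, and all tokens in one pile belong to the same group.
For a group $g$, let $m_g$ be the number of its members and $a_g(w)$ the number of its tokens in the pile of $w$.
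We write $\mathbf 1_X$ for the indicator vector of $X$.
The pass is Algorithm~\ref{alg:seeds}.

\begin{algorithm}[tb]
\caption{compute the seeds for one value of $\sigma$}
\label{alg:seeds}
\begin{algorithmic}[1]
\ForAll{voters $v$}
  \If{an undissolved group $g$ has $\|a_g-m_g\mathbf 1_{N[v]}\|_1\le m_g\sigma/10$} $v$ joins $g$ \label{lne:join}
  \Else{} $v$ forms a new group
  \EndIf
  \ForAll{$w\in N[v]$}
    \State $v$ creates a token of its group at $w$
    \If{the pile of $w$ holds tokens of another group}
      \State destroy the new token and one token of the pile (a \emph{collision})
    \Else{} put the new token on the pile
    \EndIf
  \EndFor
  \State \emph{dissolve} each group $g$ with more than $\theta m_g\sigma$ destroyed tokens, removing all its tokens
\EndFor
\ForAll{undissolved groups $g$ with $m_g\ge\sigma/2$}
  \State output $K_g=\{w\mid a_g(w)>m_g/2\}$
\EndFor
\end{algorithmic}
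\end{algorithm}

A group that satisfies line~\ref{lne:join} has piles on more than half of $N[v]$.
So only one group needs to be tested.
Since $a_g\le m_g$, the norm equals $\sum_wa_g(w)+m_g|N[v]|-2\sum_{w\in N[v]}a_g(w)$, and we maintain the first sum.
Thus a voter takes $O(\sigma)$ time, if the removal of tokens is charged to their creation.
Each seed has fewer than $8\sigma$ vertices and comes from at least $\sigma/2$ voters.
Every vertex votes in at most two passes.
Hence the total time is $O(M+1)$, and $\sum_K|K|^2=O(M)$.

\subsection{Correctness}
Let $C$ be as in Lemma~\ref{lem:seeds}, and consider the pass with $1.5\sigma\le|C|<3\sigma$.
Call $v\in C$ \emph{honest} if $|N[v]\sd C|\le\theta\sigma/4$.
Honest vertices are voters, and only $O(\eps_0\sigma)$ vertices of $C$ are not honest.
Here and below, the hidden constants depend only on $\theta$.
A token is \emph{foreign} if it is created at a vertex of $C$ by a voter that is not honest.
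The total number $z$ of foreign tokens is $O(\eps_0\sigma^2)$.

At a moment between two voters, let $h_g$ be the number of honest members of $g$, and $z_g$ the number of foreign tokens that its members have created.
We call $g$ \emph{reliable} if $h_g>\Lambda z_g/\sigma$, where $\Lambda=140/\theta$.

\begin{lemma}\label{lem:reliable}
If $g$ is reliable, then the sum of $|N[u]\sd C|$ over its members $u$ is at most $\theta m_g\sigma/2$.
\end{lemma}
\begin{proof}
Call a member $u$ \emph{light} if $|N[u]\cap C|<\sigma/4$.
At most $4z_g/\sigma$ members are neither honest nor light.
To count the light ones, let $\mu$ denote the number of tokens of $g$ in the piles on $C$.
Suppose that $u$ is about to join while $g$ has $m$ members.
By line~\ref{lne:join}, $\mu\le0.35m\sigma$ if $u$ is light, and $\mu\ge1.35m\sigma$ if $u$ is honest.

Suppose that some light member precedes an honest member.
Let $u$ be the last such light member, let $v$ be the first honest member after it, and let $m$ be the number of members before $v$.
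Just after $u$ is processed, $\mu\le0.35m\sigma$.
Just before $v$ is processed, $\mu\ge1.35m\sigma$.
The increase is due to foreign tokens, so $m\le z_g/\sigma$.
Thus at most $z_g/\sigma$ light members precede an honest member.

No light member follows all honest members.
Indeed, when the first such member joined, the group would have $h_g$ honest members and at most $5z_g/\sigma\le h_g$ others, so $m\le2h_g$.
As it was not dissolved, $\mu\ge1.45h_g\sigma-\theta m\sigma>0.35m\sigma$, which is impossible.

Hence at most $5z_g/\sigma\le5h_g/\Lambda$ members are not honest, and each of them has $|N[u]\sd C|\le7\sigma$.
The sum is at most $\theta h_g\sigma/4+35h_g\sigma/\Lambda=\theta h_g\sigma/2$.
\end{proof}

If $g$ is reliable and undissolved, the lemma gives $\|a_g-m_g\mathbf 1_C\|_1\le1.5\theta m_g\sigma$.
This has three consequences.
First, there is at most one such group at a time, since it has piles on more than half of $C$.
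Second, an honest voter processed at this moment joins $g$.
Third, $|K_g\sd C|\le3\theta\sigma\le\rho|C|$.
It remains to show that at the end there is such a group with at least $\sigma/2$ members.

For each group, take the last moment at which it is not reliable, if there is one, and call its honest members at that moment \emph{early}.
There are at most $\Lambda z/\sigma$ early voters in total.
Call the other honest voters \emph{late}.
The group of a late voter is reliable at all moments after that voter is processed.

Consider a collision at a vertex of $C$.
If the token taken from the pile was created by a late voter, then the current voter has not joined a reliable undissolved group.
So the current voter is not honest, and the new token is foreign.
Thus every collision on $C$ destroys a foreign token or a token of an early voter.
The number of collisions on $C$ is therefore at most $z+|C|\Lambda z/\sigma=O(z)$.

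Now let $g$ be a dissolved group with a late member.
It was reliable when it was dissolved, so by Lemma~\ref{lem:reliable} it created at most $\theta m_g\sigma/2$ tokens outside $C$.
Hence more than $\theta m_g\sigma/2$ of its tokens were destroyed in collisions on $C$.
It follows that all such groups together have $O(z/\sigma)$ members.

Altogether, all but $O(\eps_0\sigma)$ vertices of $C$ are late members of undissolved groups.
These groups are reliable, so they are one and the same group.
For a sufficiently small constant $\eps_0$, it has at least $\sigma/2$ members.
This proves Lemma~\ref{lem:seeds}, and with it Lemma~\ref{lem:main} and Theorem~\ref{thm:CVD}.

\end{document}
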